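\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Dx{\Delta x}
\newcommand\fl{\varphi^\flat}
\newcommand\Ut{\widetilde U}
\newcommand\Dcal{\mathcal D}
\newcommand\Fcal{\mathcal F}
\newcommand\Gcal{\mathcal G}
\newcommand\Hcal{\mathcal H}
\newcommand\Kcal{\mathcal K}
\newcommand\Lcal{\mathcal L}
\newcommand\Qcal{\mathcal Q}
\DeclareMathOperator\sech{sech}

\begin{document}
\title[High order does not recover the kinetic relation]{High order of accuracy does not recover the kinetic relation. Traveling waves of schemes with controlled dissipation}
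\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{AMS Subject Class.} 35L65, 35L67, 65M06, 65M12.
\textit{Key Words and Phrases.} Nonclassical shock, kinetic function, equivalent equation, discrete traveling wave, aliasing.}

\begin{abstract}
LeFloch and Mohammadian conjectured in 2008 that the kinetic function of a difference scheme converges to the exact kinetic function when the order of its equivalent equation tends to infinity. We disprove this conjecture for the cubic conservation law with diffusion and dispersion. For centered schemes with viscosity $\eps=c\,\Dx$ and $c$ large, we establish the existence, uniqueness, and nonlinear stability of discrete undercompressive traveling waves, uniformly in the order. The associated kinetic functions converge as the order increases, but their limit lies strictly above the exact one. We compute the leading term of the gap, which has the form $A\,c^2e^{-\pi^2c/k}$ with explicit $A,k>0$. By scaling, the conjecture fails for any given $c$, including $c=1$, once the dispersion coefficient is large. We also prove an error estimate showing that the exact kinetic function is recovered when $c\to\infty$.
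\end{abstract}
\maketitle

\section{Introduction}

Conservation laws with nonconvex flux admit shock waves whose dynamics depend on small-scale effects. The basic example is the limit $\eps\to0$ in
\begin{equation}\label{model}
\del_tu+\del_xu^3=\eps\,\del_x^2u+\delta\,\eps^2\,\del_x^3u,\qquad x\in\RR,\quad t\ge0,
\end{equation}
where $\delta>0$ is fixed. This limit may contain undercompressive shocks, which the Rankine--Hugoniot relation and the entropy inequality do not determine. The missing condition is a \emph{kinetic relation} $u_+=\fl(u_-)$ between the two sides of the shock, and it is obtained from the traveling waves of \eqref{model}. We refer to Abeyaratne and Knowles \cite{AK} for this notion in phase dynamics, to Jacobs, McKinney, and Shearer \cite{JMS} and Hayes and LeFloch \cite{HL1} for the model \eqref{model}, and to \cite{book} for the general theory.

A difference scheme has small scales of its own. Hayes and LeFloch \cite{HL2} observed numerically that it also has its own kinetic function, which in general differs from $\fl$. They proposed to reduce the discrepancy by matching the equivalent equation of the scheme with \eqref{model}, with $\eps$ proportional to the mesh size. This led to the \emph{schemes with controlled dissipation} surveyed in \cite{review,Acta}. On the basis of computations with schemes of increasing order, LeFloch and Mohammadian \cite[Conjecture 3.1]{LM} made the following conjecture; see also \cite[Section 7]{review}.

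\medskip\noindent{\bf Conjecture.} {\it If the equivalent equation of a scheme agrees with the augmented model up to higher and higher order, then the kinetic function of the scheme converges to $\fl$.}
\medskip

Later work has been formal or numerical. Ernest, LeFloch, and Mishra \cite{ELM} used the equivalent equation to adapt the ratio $\eps/\Dx$ to the shock strength, and LeFloch and Ranocha \cite{LR} computed the kinetic functions of many schemes, including Fourier methods. To our knowledge, even the existence of the kinetic function of a scheme with controlled dissipation has not been proved. The classical theory of discrete profiles \cite{Jennings,MR,Benzoni} concerns compressive shocks, for which both end states can be prescribed.

This paper settles the conjecture in the negative. We consider the semi-discrete centered schemes on $2p+1$ points, $p\ge2$, with $\eps=c\,\Dx$. Their equivalent equation is \eqref{model} up to $O(\Dx^{2p})$. For left-hand states in a compact subset of the nonclassical range, and for $c$ above a threshold \emph{independent of $p$}, our results are as follows.

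First, the scheme has a well-defined kinetic function $\fl_{p,c}$, determined by its traveling waves, and $\fl_{p,c}\to\fl$ as $c\to\infty$, uniformly in $p$ (Theorem~\ref{T1}).

Second, for fixed $c$ the functions $\fl_{p,c}$ converge as $p\to\infty$, and
$$
\lim_{p\to\infty}\fl_{p,c}(u_-)-\fl(u_-)=A\,c^2\,e^{-\pi^2c/k}\,\big(1+O(1/c)\big),
$$
where $A$ and $k$ are explicit positive functions of $u_-$ (Theorem~\ref{T2}). The gap comes from the frequencies of the shock layer that the grid cannot represent. No finite Taylor expansion detects them. Their contribution is exponentially small, which reconciles the result with the numerical evidence.

Third, the discrete waves are nonlinearly stable, uniformly in $p$ (Theorem~\ref{T3}). Hence, for an open set of initial layers, the scheme converges as $\Dx\to0$ to a shock with the wrong kinetic relation.

The assumption on $c$ is really an assumption on $c\,\delta$ (Remark~\ref{scaling}), so the choice $\eps=\Dx$ is covered for large $\delta$. We do not treat small values of $c\,\delta$, time discretization, or Riemann problems whose numerical solution contains several waves.

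Several tools are borrowed. The construction of lattice waves by perturbation of a continuum wave follows Friesecke and Pego \cite{FP} and Bates, Chen, and Chmaj \cite{BCC}, and the gap is a Melnikov integral. The stability proof uses a linearized Miura transform, in the spirit of Merle and Vega \cite{MV}, and a monotone weight in the manner of Kato \cite{Kato}. For the stability of the waves of \eqref{model} itself, see \cite{Dodd,HZ}. The new difficulty is uniformity in $p$: the symbols of the scheme become discontinuous as $p\to\infty$, so that uniform exponential decay of the discrete profiles is not available.

Section~\ref{S2} presents the model and the schemes. The three results above are established in Sections~\ref{S3}, \ref{S4}, and \ref{S5}, respectively.

\section{The cubic model and its centered approximations}\label{S2}

We measure $x$ and $t$ in units of $\eps$. Thus $\eps=1$ and the mesh size is $h:=1/c$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and scalar product of $L^2(\RR)$, and $\widehat g(\xi)=\int e^{-ix\xi}g\,dx$.

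For $u_->0$ and $u_+\ne u_-$, set
\begin{equation}\label{G}
\begin{aligned}
s&=u_-^2+u_-u_++u_+^2,\\
G(u)&=u^3-u_-^3-s(u-u_-)=(u-u_-)(u-u_+)(u+u_-+u_+).
\end{aligned}
\end{equation}
The shock from $u_-$ to $u_+$ has speed $s$. It is undercompressive, that is $s<3u_\pm^2$, exactly when $-2u_-<u_+<-u_-/2$. Its traveling waves solve
\begin{equation}\label{ode}
\delta U''+U'=G(U),\qquad U(\pm\infty)=u_\pm.
\end{equation}
We use the following result from \cite{JMS}; see also \cite[Chapter III]{book}. Let $b:=\frac13\sqrt{2/\delta}$, $u_->2b$, and $-u_-\le u_+\le-u_-/2$. Then \eqref{ode} has a solution if and only if
$$
u_+=\fl(u_-):=-u_-+b,
$$
and this solution is a translate of
\begin{equation}\label{U0}
U_0(x)=\frac b2-a\tanh(kx),\qquad a:=u_--\frac b2,\qquad k:=\frac a{\sqrt{2\delta}}.
\end{equation}
We denote its speed by $s_0$ and set
$$
\beta:=\frac1{2k\delta}=\frac{3b}{2a}\in(0,1),\qquad \tau:=\frac\pi{2k},\qquad S(x):=\sech^2(kx).
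$$
Then $u_--2b=a(1-\beta)$ and
\begin{equation}\label{FT}
U_0'=-akS,\qquad \widehat{U_0'}(\xi)=-\frac{\pi a}{k}\,\frac{\xi}{\sinh\tau\xi}.
\end{equation}

The linearization of \eqref{ode} at $U_0$ is
$$
\Lcal:=\delta\del^2+\del-Q,\qquad Q:=3U_0^2-s_0.
$$
Since $Q(\pm\infty)>0$, the operator $\Lcal:H^m\to H^{m-2}$ is Fredholm of index zero. Its kernel is spanned by $U_0'$. The kernel of its adjoint is spanned by $\Psi:=e^{x/\delta}U_0'$, which decays exponentially because $\beta<1$. With $\chi:=(1+\tanh kx)/2$ we have $U_0=u_--2a\chi$, and the substitution $z=\chi(x)$ gives
\begin{equation}\label{J}
J:=\la\Psi,U_0-u_-\ra=4a^2\int_0^1z^{1+\beta}(1-z)^{-\beta}dz=2a^2(1+\beta)\frac{\pi\beta}{\sin\pi\beta}>0.
\end{equation}

We now turn to the schemes. For $p\ge2$ and $n=1,2,3$, let $D_ng(x)$ be the $n$-th derivative at $x$ of the polynomial of degree at most $2p$ that interpolates $g$ at the points $x+jh$, $|j|\le p$. These are the centered formulas of maximal order on $2p+1$ points, as in \cite{Acta,ELM}. The scheme reads
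\begin{equation}\label{scheme}
\frac{d}{dt}u_j+(D_1u^3)_j=(D_2u)_j+\delta\,(D_3u)_j,\qquad j\in\mathbb Z.
\end{equation}
Write the symbol of $D_n$ as $(i/h)^nd_n(\theta)$, where $\theta=h\xi$. The functions $d_n$ are real and $2\pi$-periodic.

\begin{lemma}\label{symbols}
For $|\theta|<\pi$, one has $d_n(\theta)\to\theta^n$ as $p\to\infty$, and
$$
|d_n(\theta)|\le|\theta|^n,\qquad d_2(\theta)\ge\frac4{\pi^2}\,\theta^2,\qquad |d_n(\theta)-\theta^n|\le C|\theta|^{2q+3}
$$
for all integers $0\le q\le p-1$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\zeta=2\sin(\theta/2)$. The classical hypergeometric expansions of $\cos x\theta$ and $\sin x\theta$ give
$$
e^{ix\theta}=\sum_{j\ge0}\frac{\zeta^{2j}}{(2j)!}\prod_{l=0}^{j-1}(l^2-x^2)+ix\sin\theta\sum_{j\ge0}\frac{\zeta^{2j}}{(2j+1)!}\prod_{l=1}^{j}(l^2-x^2),
$$
locally uniformly in $x\in\mathbb C$. The terms of degree greater than $2p$ vanish at the integers $|x|\le p$, so the remaining terms form the interpolation polynomial. With $\mu_j=(j!)^2/(2j+1)!\le4^{-j}$, we obtain
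$$
d_1=\sin\theta\sum_{j<p}\mu_j\zeta^{2j},\qquad d_2=\sum_{j<p}\frac{\mu_j\zeta^{2j+2}}{j+1},\qquad d_3=6\sin\theta\sum_{j<p}\mu_j\zeta^{2j}\sum_{l=1}^j\frac1{l^2}.
$$
In each sum the terms have the same sign, and the full series is $\theta^n$. This gives the limit, the first inequality, and $d_2\ge\zeta^2\ge4\theta^2/\pi^2$. The last inequality follows by summing the tail of the series if $|\theta|\le1$, and is trivial otherwise.
\end{proof}

We include the value $p=\infty$, for which $d_n$ is the periodic extension of $\theta^n$ from $(-\pi,\pi)$. This is the Fourier collocation scheme, and Lemma~\ref{symbols} holds for it. If a multiplier $m$ is such that $m(\xi)/\xi$ is bounded and if $g'\in L^2$, we define $mg$ by applying $m(\xi)/(i\xi)$ to $g'$. Likewise, $D_n$ acts on sequences with square summable differences. By periodicity of its symbol, it commutes with restriction to the grid.

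\begin{remark}\label{scaling}\rm
The change of variables $(u,x,t)\mapsto(\sqrt\delta\,u,\,x/\delta,\,t/\delta^2)$ transforms \eqref{scheme} with parameters $(c,\delta)$ into \eqref{scheme} with parameters $(c\,\delta,1)$. It transforms the exact kinetic relations accordingly.
\end{remark}

From now on we fix $\delta>0$, a compact interval $I\subset(2b,\infty)$, and a number $\Lambda>2\max I$. All constants, including those in $O(\cdot)$, depend only on $\delta$, $I$, and $\Lambda$. They never depend on $c$, $p$, or $q$. The threshold $c_0$ below will be increased finitely many times.

\section{Kinetic functions for difference schemes}\label{S3}

As for the continuous model, the kinetic function of a scheme is defined by its traveling waves $u_j(t)=U(jh-st)$.

\begin{definition}
A {\rm discrete traveling wave} from $u_-$ to $u_+\neq u_-$ is a function $U$ with $U'\in L^2(\RR)$ and $U-u_\pm\in L^2(\RR_\pm)$ such that
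\begin{equation}\label{tw}
-sU'+D_1(U^3)=D_2U+\delta D_3U,
\end{equation}
where $s$ is the Rankine--Hugoniot speed \eqref{G}.
\end{definition}

No other speed is possible. Indeed, the Fourier transform of \eqref{tw}, divided by $\xi$, is the sum of a function that is square integrable near $0$ and of $\big(u_+^3-u_-^3-s(u_+-u_-)\big)/\xi$.

\begin{theorem}[Existence and accuracy of the numerical kinetic function]\label{T1}
There is $c_0$ with the following property. For all $c\ge c_0$, $2\le p\le\infty$, and $u_-\in I$, there is exactly one state
$$
u_+=:\fl_{p,c}(u_-)\in(-2u_-,-u_-/2)
$$
for which a discrete traveling wave from $u_-$ to $u_+$ with $\sup|U|\le\Lambda$ exists. This wave is unique up to translation. Moreover,
\begin{equation}\label{error}
|\fl_{p,c}(u_-)-\fl(u_-)|\le C\,(Cq/c)^{2q}\qquad\text{for all integers }1\le q\le p-1.
\end{equation}
\end{theorem}

In particular, the error is $O(c^{-2})$ uniformly in $p$. Choosing $q$ to be a small multiple of $c$ shows that it is exponentially small in $c$ when $p\ge c$.

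We first put \eqref{tw} in a form suited to perturbation. Introduce the multipliers
\begin{equation}\label{M}
M_0:=\frac1{1-i\xi+\delta\xi^2},\qquad M:=\frac{d_1}{R},\qquad T:=M-M_0,
\end{equation}
where
$$
R:=(s+1)d_1-s\theta+\delta h^{-2}d_3-ih^{-1}d_2.
$$
The function $R$ does not vanish for $\xi\ne0$, since $d_2=0$ only for $\theta\in2\pi\mathbb Z$, where $R=-s\theta$. The operator $M_0=(1-\del-\delta\del^2)^{-1}$ is the convolution with an integrable kernel of mass one. Setting $g:=G(U)-U$, we see that \eqref{tw} is equivalent to $\widehat{U'}+M\widehat{g'}=0$, and therefore to
\begin{equation}\label{int}
U+M_0g=-Tg.
\end{equation}
There is no constant of integration, since both sides belong to $L^2$. Note that
$$
U+M_0g=M_0\big(G(U)-U'-\delta U''\big).
$$

The speeds under consideration lie in a fixed compact interval of $(0,\infty)$. Although $R$ nearly vanishes at infinitely many frequencies, $T$ is uniformly small.

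\begin{lemma}\label{mult}
For small $h$, all $p$, all speeds under consideration, and $1\le q\le p-1$,
$$
|T|\le C\min(1,|\xi|)\,\min\big(h^{1/3},(Ch|\xi|)^{2q}\big),\qquad |\del_sT|\le C\min(1,h|\xi|).
$$
\end{lemma}

For small $\gamma$ we set
$$
u_+=\fl(u_-)+\gamma,\qquad U_\gamma:=U_0+\gamma\chi,
$$
and we seek $U$ in the form $U_\gamma+w$. Theorem~\ref{T1} is an immediate consequence of the next two propositions.

\begin{proposition}\label{local}
Let $m=1$ or $m=4$. There is $r>0$ such that, for small $h$ and all $p$, equation \eqref{int} has a unique solution with $\la w,U_0'\ra=0$ and $|\gamma|+\|w\|_{H^m}\le r$. The solutions for $m=1$ and $m=4$ coincide. With $g_0:=-M_0^{-1}U_0$ and $T$ evaluated at $s=s_0$,
\begin{equation}\label{bound}
|\gamma|+\|w\|_{H^m}\le C\|Tg_0\|_{H^m}\le C(Cqh)^{2q},\qquad 1\le q\le p-1.
\end{equation}
\end{proposition}

\begin{proposition}\label{global}
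For small $h$, every undercompressive discrete traveling wave with $u_-\in I$ and $\sup|U|\le\Lambda$ is a translate of the wave in Proposition~\ref{local}.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{mult}]
Let $\theta_0\in(0,1)$ be a small constant, and suppose first that $|\theta|\le\theta_0$. By Lemma~\ref{symbols},
$$
M^{-1}-M_0^{-1}=s\Big(1-\frac\theta{d_1}\Big)+\frac\delta{h^2}\Big(\frac{d_3}{d_1}-\theta^2\Big)-\frac ih\Big(\frac{d_2}{d_1}-\theta\Big)=O(\xi^2\theta^{2q}).
$$
Since $|M_0^{-1}|\ge1+\delta\xi^2$, we get $|M|\le2|M_0|$ and $|T|\le C\xi^2\theta^{2q}(1+\xi^2)^{-2}$. This gives the bounds on $T$ (take $q=1$ for the first one). Also $\del_sT=-M^2(1-\theta/d_1)=O(\theta^4)$.

Suppose now that $|\theta|\ge\theta_0$. Then $|M_0|\le Ch^2$, and it suffices to prove that $|M|\le Ch^{1/3}$ and $|\del_sM|\le C$. Let $\vartheta\in[-\pi,\pi]$ be congruent to $\theta$ modulo $2\pi$. We have
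$$
|M|\le\frac{|\vartheta|}{|R|},\qquad|\del_sM|\le\frac{2|\vartheta||\theta|}{|R|^2}.
$$
Let $\eta_1>0$ be a small constant. If $|\vartheta|^3\le\eta_1h^2|\theta|$, then $|\vartheta|\le Ch^{2/3}|\theta|$ and $|{\rm Re}\,R|\ge s|\theta|/2$, which gives both bounds. Otherwise we use $|{\rm Im}\,R|\ge4\vartheta^2/(\pi^2h)$, and find
$$
|M|\le Ch/|\vartheta|\le Ch^{1/3},\qquad|\del_sM|\le Ch^2|\theta|/|\vartheta|^3\le C.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Denote the left-hand side of \eqref{int} by $\Fcal(\gamma,w)$. It is a polynomial map from $\RR\times H^m$ to $H^m$, and $\Fcal(0,0)=0$. Since $\del s/\del\gamma=-a(1-\beta)$ at $\gamma=0$,
$$
\Fcal'(0)(\gamma,w)=M_0\big(-\Lcal(w+\gamma\chi)+a(1-\beta)\gamma\,(U_0-u_-)\big).
$$
Let $Y:=(1+\del-\delta\del^2)\Psi$, so that $\la Y,M_0f\ra=\la\Psi,f\ra$. Integration by parts yields
\begin{equation}\label{solv}
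\la Y,\Fcal'(0)(\gamma,w)\ra=a(1-\beta)J\,\gamma.
\end{equation}
By \eqref{J} and the Fredholm alternative, $\Fcal'(0)$ is an isomorphism from $\{(\gamma,w):\la w,U_0'\ra=0\}$ onto $H^m$. By continuity, its inverse is bounded uniformly for $u_-\in I$.

The map $(\gamma,w)\mapsto g'\in H^{m-1}$ is Lipschitz continuous on bounded sets, and $g=g_0$ at the origin. Lemma~\ref{mult} gives
\begin{equation}\label{Tg}
\|Tg\|_{H^m}\le Ch^{1/3}\|g'\|_{H^{m-1}},\qquad\|(\del_sT)g\|_{H^m}\le C\big(h+\|g'-g_0'\|_{H^{m-1}}\big).
\end{equation}
Consequently, on the ball of radius $r$, the map
\begin{equation}\label{Theta}
\Theta_p(z):=z-\Fcal'(0)^{-1}\big(\Fcal(z)+Tg\big),\qquad z=(\gamma,w),
\end{equation}
has Lipschitz constant at most $C(r+h^{1/3})$. It sends $0$ to a point of norm at most $C\|Tg_0\|_{H^m}\le Ch^{1/3}$. For small $r$ and $h$ it is a contraction of the ball with constant $1/2$. This proves existence, uniqueness, and the first inequality in \eqref{bound}. The solution for $m=4$ lies in the ball used for $m=1$, so the two coincide. Finally, \eqref{FT} and Lemma~\ref{mult} give
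$$
\|Tg_0\|_{H^m}\le C(Ch)^{2q}\big\|\,|\xi|^{2q}(1+|\xi|)^{m+2}e^{-\tau|\xi|}\big\|\le C(Cqh)^{2q}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{global}]
Consider a sequence of such waves $U$, with $h\to0$ and arbitrary orders $p$. We omit the index of the sequence. It suffices to show that a subsequence, suitably translated, enters the ball of Proposition~\ref{local} with $m=1$. We may assume that $u_\pm\to\bar u_\pm$, and we use a bar for all limiting quantities.

The function $\Ut:=-M_0g=U+Tg$ is uniformly bounded, and \eqref{Tg} gives $\|\Ut-U\|_{H^1}\le Ch^{1/3}\|U'\|$. In particular $\|U'\|\le2\|\Ut'\|$. Moreover
\begin{equation}\label{pert}
\delta\Ut''+\Ut'=G(\Ut)+\rho,\qquad |\rho|\le C|\Ut-U|.
\end{equation}
Let $\Gcal(u):=\int_{u_-}^uG$. Multiplying \eqref{pert} by $\Ut'$, we obtain
\begin{equation}\label{lyap}
\frac\delta2\,\Ut'(x)^2-\Gcal(\Ut(x))=-\int_{-\infty}^x\big(\Ut'^2-\rho\,\Ut'\big).
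\end{equation}
Letting $x\to\infty$ gives $\|\Ut'\|^2\big(1+O(h^{1/3})\big)=\Gcal(u_+)$. Hence $\|\Ut'\|$ is bounded, $\Ut-U\to0$ in $H^1$, and $\rho\to0$ in $L^2\cap L^\infty$. Since
$$
\Gcal(u_+)=\tfrac14(u_--u_+)^3(u_-+u_+),
$$
we also find $\bar u_+\ge-\bar u_-$. The third zero $\bar u_0=-\bar u_--\bar u_+$ of $\bar G$ thus satisfies $\bar u_+\le\bar u_0\le0$.

Translate each wave so that $\Ut$ first reaches $u_-/2$ at $x=0$. A subsequence converges in $C^1_{\rm loc}$ to a bounded nonconstant solution $\bar U$ of $\delta\bar U''+\bar U'=\bar G(\bar U)$. By the limiting form of \eqref{lyap}, $\bar U$ tends to zeros of $\bar G$ at $\pm\infty$. Since $\bar U\ge\bar u_-/2$ on $\RR_-$, we have $\bar U(-\infty)=\bar u_-$. By lower semicontinuity,
$$
0<\|\bar U'\|^2=\bar\Gcal\big(\bar U(+\infty)\big)\le\bar\Gcal(\bar u_+).
$$
Now $\bar\Gcal(\bar u_-)=0$, and $\bar\Gcal(\bar u_0)>\bar\Gcal(\bar u_+)$ unless $\bar u_0=\bar u_+$. Therefore $\bar U(+\infty)=\bar u_+$. By the result recalled in Section~\ref{S2}, $\bar u_+=\fl(\bar u_-)$. Hence $\gamma\to0$ and, after a further translation, $\bar U=\bar U_0$.

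The norms $\|\Ut'\|$ converge to $\|\bar U_0'\|$, so $\Ut'\to\bar U_0'$ in $L^2$. This convergence is also uniform, because $\Ut''$ is bounded. By \eqref{lyap}, $\Gcal(\Ut)\to\bar\Gcal(\bar U_0)$ uniformly on $\RR$. Since $\bar u_\pm$ are strict local minima of $\bar\Gcal$, it follows by continuity in $x$ that $\Ut\to\bar U_0$ uniformly on $\RR$.

The difference $z:=\Ut-U_\gamma\in H^2$ then solves
$$
\delta z''+z'-\widetilde Qz=\rho+O(\gamma S),
$$
where $\widetilde Q\to\bar Q$ uniformly. Outside a fixed compact set, $\widetilde Q$ is bounded below by a positive constant, and $z\to0$ uniformly. Multiplying by $z$ gives $\|z\|_{H^1}\to0$, so that $U-U_\gamma\to0$ in $H^1$. Finally, $y\mapsto\la U_0(\cdot+y)-U_0,U_0'\ra$ changes sign at $y=0$. A translation tending to zero therefore restores the condition $\la w,U_0'\ra=0$.
\end{proof}

\section{End states for schemes of increasing order}\label{S4}

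We now keep $c$ fixed and let the order tend to infinity. The following is the main result of the paper.

\begin{theorem}[Limit of the numerical kinetic functions]\label{T2}
For $c\ge c_0$ and $u_-\in I$, one has $\fl_{p,c}(u_-)\to\fl_{\infty,c}(u_-)$ as $p\to\infty$. Moreover,
\begin{equation}\label{gap}
\fl_{\infty,c}(u_-)-\fl(u_-)=A\,c^2\,e^{-\pi^2c/k}\big(1+O(1/c)\big),
\end{equation}
where
$$
A=\frac{4\sin\pi\beta\,\big(\sin\pi\beta-\pi\beta\cos\pi\beta\big)}{a\,k\,\beta^2(1-\beta^2)}>0.
$$
\end{theorem}

The positivity of $A$ follows from $0<\beta<1$, because $\sin y-y\cos y$ vanishes at $0$ and increases on $(0,\pi)$. Together with Remark~\ref{scaling}, the theorem gives the following.

\begin{corollary}[Failure of the conjecture]\label{false}
Let $I_1\subset(2,\infty)$ be a compact interval. There is $C_1$ such that, for all $c,\delta>0$ with $c\,\delta\ge C_1$,
$$
\lim_{p\to\infty}\fl_{p,c}(u_-)>\fl(u_-)\qquad\text{whenever }u_-/b\in I_1.
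$$
\end{corollary}

The proof of the theorem relies on the behavior of $T$ just above the highest frequency $K:=\pi/h=\pi c$ of the grid.

\begin{lemma}\label{nyq}
Let $p=\infty$. Then $T(\xi)=0$ for $|\xi|<K$. For $\xi=K+\eta$ with $\eta>0$,
$$
TM_0^{-2}=4\delta K\eta-2iK+O\big((1+\eta)^4\big).
$$
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{M}. For $0<\eta\le K/2$, the frequency $\xi$ is aliased to $\tilde\xi=\eta-K\in(-K,-K/2]$, and
$$
M^{-1}=1+s(1-\xi/\tilde\xi)-i\tilde\xi+\delta\tilde\xi^2.
$$
Thus $|M|\le CK^{-2}$ and
$$
\Gamma:=M_0^{-1}-M^{-1}=4\delta K\eta-2iK+O(1).
$$
It follows that $TM_0^{-2}=\Gamma+M\Gamma^2=\Gamma+O((1+\eta)^2)$. For $\eta\ge K/2$, all terms in the claimed identity are $O(\eta^4)$, since $T$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $z_p$ be the fixed point of the map \eqref{Theta} with $m=1$. Since the contraction constant is $1/2$,
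$$
\|z_p-z_\infty\|\le2\,\|\Theta_p(z_\infty)-\Theta_\infty(z_\infty)\|
$$
in the norm of $\RR\times H^1$. By Lemma~\ref{symbols}, the multipliers $T$ converge almost everywhere as $p\to\infty$. By Lemma~\ref{mult} and dominated convergence, the right-hand side tends to zero. This proves the first assertion.

Now let $p=\infty$. Lemma~\ref{nyq} gives $|T|\le CK\xi^{-4}(1+\eta)^4$ for $\xi=K+\eta>K$. By \eqref{FT} and \eqref{bound},
\begin{equation}\label{small}
|\gamma|+\|w\|_{H^1}\le C\|Tg_0\|_{H^1}\le Ce^{-\tau K}.
\end{equation}
We take the scalar product of \eqref{int} with $Y$. By \eqref{solv} and \eqref{small},
$$
a(1-\beta)J\gamma=-\la Y,Tg_0\ra-\la Y,T(g-g_0)\ra+O(e^{-2\tau K}),
$$
where $T$ is evaluated at the speed of the discrete wave.

Since $\widehat\Psi(\xi)=\widehat{U_0'}(\xi+i/\delta)$, we have $|\widehat Y|\le C\xi^3e^{-\tau\xi}$ for $\xi>K$. Hence
$$
|\la Y,T(g-g_0)\ra|\le C\,\|T\widehat Y/\xi\|\,\|g'-g_0'\|\le Ce^{-2\tau K}.
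$$
For the main term, Plancherel's formula gives
$$
-\la Y,Tg_0\ra=\frac1\pi\,{\rm Re}\int_K^\infty TM_0^{-2}\ \frac{\widehat{U_0'}}{i\xi}\ \overline{\widehat\Psi}\,d\xi.
$$
Using \eqref{FT} and $\tau/\delta=\pi\beta$, we find
$$
\frac{\widehat{U_0'}}{i\xi}\ \overline{\widehat\Psi}=-i\Big(\frac{2\pi a}k\Big)^2e^{i\pi\beta}\,e^{-2\tau(K+\eta)}\big(K+O(1+\eta)\big).
$$
Furthermore,
$$
\int_0^\infty(4\delta\eta-2i)\,e^{-2\tau\eta}\,d\eta=\frac1\tau\Big(\frac1{\pi\beta}-i\Big).
$$
Combining these formulas with Lemma~\ref{nyq}, we arrive at
$$
a(1-\beta)J\gamma=\frac{8a^2}k\,K^2e^{-2\tau K}\Big(\frac{\sin\pi\beta}{\pi\beta}-\cos\pi\beta+O(1/K)\Big).
$$
Inserting \eqref{J}, $K=\pi c$, and $2\tau K=\pi^2c/k$ yields \eqref{gap}.
\end{proof}

\section{Stability of discrete shock layers}\label{S5}

It remains to show that the waves of Theorem~\ref{T1} are the ones produced by the scheme. For a sequence $v=(v_j)$, set
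$$
\|v\|_{1,h}^2:=h\sum_j\big(v_j^2+h^{-2}(v_{j+1}-v_j)^2\big).
$$
Let $U=U_\gamma+w$ be the wave of Proposition~\ref{local}, and let $s$ be its speed.

\begin{theorem}[Stability, uniformly in the order]\label{T3}
There is $\eta_0>0$ with the following property. Let $c\ge c_0$, $2\le p\le\infty$, $u_-\in I$, and
$$
\eta:=\|(u_j(0)-U(jh))_j\|_{1,h}\le\eta_0.
$$
Then the solution of \eqref{scheme} is global. There is a function $X(t)$ such that $v_j(t):=u_j(t)-U(jh-X(t))$ satisfies
$$
\|v(t)\|_{1,h}\le C\eta,\qquad|X(t)-st|\le C\eta\sqrt t,\qquad\lim_{t\to\infty}\sup_j|v_j(t)|=0.
$$
\end{theorem}

Since $\|w\|_{H^1}\le Ch^2$, the theorem applies to the explicit hyperbolic tangent data $u_j(0)=U_\gamma(jh)$ and to all nearby data. In the original variables, the numerical solution is $u^{\Dx}(x,t)=u_j(t/\eps)$ for $j\Dx\le x<(j+1)\Dx$. By the theorem, the square of its $L^2$ distance to the shock from $u_-$ to $\fl_{p,c}(u_-)$ is $O(\eps+\sqrt{\eps t})$. With Theorem~\ref{T2}, this gives the following.

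\begin{corollary}[Convergence to a wrong shock]
For the data in Theorem~\ref{T3}, and with $c$ and $p$ fixed, $u^{\Dx}$ converges as $\Dx\to0$ to the undercompressive shock from $u_-$ to $u_+=\fl_{p,c}(u_-)$. For all sufficiently large $p$, this shock violates the exact kinetic relation:
$$
u_+-\fl(u_-)\ge\tfrac12A\,c^2e^{-\pi^2c/k}.
$$
\end{corollary}

The proof of Theorem~\ref{T3} is an energy estimate based on two lemmas. We denote the space variable in the frame of the wave by $y$, and we set
$$
W:=\frac{S'}S=-2k\tanh ky,\qquad V:=W^2+W'=4k^2-6k^2S,
$$
$$
\ell(v):=\la v,U_0'\ra,\qquad\Dcal_0(v):=\|v_y\|_{H^1}^2+\int Sv^2.
$$
The first lemma provides a Lyapunov functional for the continuous linearized equation.

\begin{lemma}\label{miura}
There are $\sigma,\kappa>0$ such that the operator $\Hcal_0v:=-v_{yy}+Vv+\sigma\ell(v)U_0'$ has the following properties. The form $\la\Hcal_0v,v\ra$ is equivalent to $\|v\|_{H^1}^2$, and for $v\in H^3$,
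$$
\Qcal(v):=\la\Hcal_0v,\ \del\Lcal v-\ell(v)U_0'\ra\le-\kappa\,\Dcal_0(v).
$$
Moreover, $\Qcal(v)+\|v_{yy}\|^2$ is a quadratic form that is bounded with respect to the norm $\big(\|v_y\|^2+\int Sv^2\big)^{1/2}$.
\end{lemma}

About the tail $w$ we only know that $\|w\|_{H^4}\le Ch^2$. The second lemma provides a weight adapted to this tail.

\begin{lemma}\label{weight}
There is a smooth function $\varpi\ge0$ with
$$
\|\varpi\|_{L^1}+\|\varpi\|_{L^\infty}\le Ch^2,\qquad|\varpi'|\le C\varpi,\qquad|w|+|w'|+|w''|\le Ch\sqrt\varpi,
$$
such that $\Omega(y):=\int_y^\infty\varpi$ satisfies, for some $\kappa>0$,
$$
\la\Omega v,\ \del\Lcal v-\ell(v)U_0'\ra\le-\kappa\int\varpi v^2+Ch^2\,\Dcal_0(v).
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{miura}]
The operator $-\del^2+V=(\del-W)^*(\del-W)$ is nonnegative. Its kernel is spanned by $U_0'$ and its essential spectrum is $[4k^2,\infty)$. This gives the equivalence of norms for any $\sigma>0$.

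Set $Z:=v_y-Wv$. Since $\Lcal U_0'=0$, we have the factorization
$$
\Lcal v=\big(\delta(\del+W)+1\big)Z.
$$
The operator $(\del-W)\del(\del+W)$ is skew-symmetric, and $W'=-2k^2S$. Hence
\begin{equation}\label{Qid}
\Qcal(v)=-\|Z_y\|^2-k^2\int SZ^2+\sigma\ell\,\la\del\Lcal v,U_0'\ra-\sigma\|U_0'\|^2\ell^2.
\end{equation}
Integration by parts shows that $|\la\del\Lcal v,U_0'\ra|\le C\int S|Z|$. For small $\sigma$, we thus have $\Qcal\le-\rho^2/C$, where
$$
\rho^2:=\|Z_y\|^2+\int SZ^2+\ell^2.
$$

It remains to prove that $\Dcal_0\le C\rho^2$. We have $v=v(0)S+\Kcal Z$, where
$$
\Kcal Z(y):=\int_0^y\frac{S(y)}{S(z)}\,Z(z)\,dz.
$$
The kernel of $\Kcal$ is bounded by $4e^{-2k|y-z|}$. Since $|Z(y)|\le C\rho(1+|y|)^{1/2}$, the same bound holds for $\Kcal Z$. The value of $\ell$ then gives $|v(0)|\le C\rho$, and so $\int Sv^2\le C\rho^2$. Next, $(\del-W)v_y=Z_y+W'v$ and $v_y(0)=Z(0)$, so that
$$
v_y=Z(0)S+\Kcal(Z_y+W'v).
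$$
As $\Kcal$ is bounded from $L^2$ to $H^1$, we obtain $\|v_y\|_{H^1}\le C\rho$.

The last assertion follows from \eqref{Qid} by writing $Z_y=v_{yy}-Wv_y-W'v$ and integrating the cross terms by parts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{weight}]
Let $Q_*:=\min Q(\pm\infty)>0$, so that $Q\ge Q_*-CS$. Fix $\lambda>0$ with $\lambda+\delta\lambda^2\le Q_*/2$, and set
$$
\varpi:=h^{-2}\sech(\lambda\,\cdot)*\sum_{n\le3}|w^{(n)}|^2.
$$
The stated bounds follow from \eqref{bound} with $q=1$ and from the local Sobolev inequality. More precisely, $|\varpi'|\le\lambda\varpi$ and $|\varpi''|\le\lambda^2\varpi$. Integrating by parts,
$$
\la\Omega v,\del\Lcal v\ra=-\int\Big(\Omega+\frac{3\delta}2\varpi\Big)v_y^2-\frac12\int\big(\varpi Q+\varpi'-\delta\varpi''+\Omega Q'\big)v^2.
$$
Since $0\le\Omega\le Ch^2$ and $|Q'|\le CS$, the claim holds with $\kappa=Q_*/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
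We proceed in three steps.

\smallskip
\emph{Step 1. The perturbation equation.} We identify the sequence $v_j(t)$ with its interpolant whose Fourier transform is supported in $[-K,K]$. The $H^1$ norm of this interpolant is equivalent to $\|v\|_{1,h}$, uniformly in $h$. We regard it as a function $v(t,y)$ of $y=x-X(t)$, and we define $X$ by
$$
\dot X=s-\ell(v),\qquad X(0)=0.
$$
Together with \eqref{scheme}, this is a locally Lipschitz differential equation in $\ell^2(\mathbb Z)\times\RR$. We work on a time interval on which $\|v\|_{H^1}\le1$.

Let $P$ denote band-limited interpolation on the grid, which is now a shifted grid. By Poisson's formula, uniformly in the shift,
$$
\|(Pf-f)^{(j)}\|\le Ch^{n-j}\|f^{(n)}\|,\qquad0\le j\le n,\quad1\le n\le4.
$$
Write $D_1=\del E_1$ and $D_2+\delta D_3=\del E$. By Lemma~\ref{symbols}, on $[-K,K]$ the symbols of $E_1-1$ and $E-\del-\delta\del^2$ are $O(h|\xi|)$ and $O(h\xi^2+h|\xi|^3)$, respectively. Therefore
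\begin{equation}\label{cons}
\begin{aligned}
\|E_1Pf-f\|_{H^1}&\le Ch\|f'\|_{H^1},\\
\|EPf-f'-\delta f''\|_{H^1}&\le Ch\|f'\|_{H^3}.
\end{aligned}
\end{equation}
Subtracting \eqref{tw} from \eqref{scheme}, and setting $N:=(U+v)^3-U^3$, we obtain
$$
v_t=\del Ev+(s-\ell)v_y-\del E_1PN-\ell\,P(U').
$$

By \eqref{tw}, we have $sP(U')=\del\big(E_1P(U^3)-EPU\big)$. By \eqref{bound}, both $w$ and $G(U)-U'-\delta U''$ are $O(h^2)$ in $H^1$. Hence \eqref{cons} gives
$$
P(U')=U_\gamma'+\del F_0,\qquad\|F_0\|_{H^1}\le Ch,
$$
and we recall that $U_\gamma'=(1-\gamma/2a)U_0'$. We now define
$$
\begin{aligned}
B&:=\del(E-\del-\delta\del^2),\\
n(y,z)&:=\big(s-s_0-\ell-3U_\gamma^2+3U_0^2\big)z-3U_\gamma z^2-z^3,\\
F&:=(N-E_1PN)-3w(2U_\gamma+w+v)v-\ell F_0.
\end{aligned}
$$
The equation then takes the form
\begin{equation}\label{veq}
v_t=\big(\del\Lcal v-\ell U_0'\big)+Bv+\del_y[n(y,v)]+\del_yF+\frac{\gamma\ell}{2a}U_0'.
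\end{equation}

\smallskip
\emph{Step 2. The energy estimate.} Set
$$
\Hcal:=\Hcal_0+\Omega,\qquad\Dcal:=\Dcal_0(v)+\int\varpi v^2,\qquad\nu:=h+\|v\|_{H^1}.
$$
The form $\la\Hcal v,v\ra$ is equivalent to $\|v\|_{H^1}^2$, and $|\ell|\le C\Dcal^{1/2}$. Write $\Hcal v=-v_{yy}+\tilde v$, where $\tilde v=(V+\Omega)v+\sigma\ell U_0'$. The first two derivatives of $V+\Omega$ are $O(S+\varpi)$, so
\begin{equation}\label{vt}
\|\tilde v_y\|_{H^1}\le C\Dcal^{1/2}.
\end{equation}
We take the scalar product of \eqref{veq} with $\Hcal v$ and estimate the terms in turn.

The term $\la-v_{yy},Bv\ra$ need not be small at high frequencies, and we combine it with $\Qcal$. Split $v=v_1+v_2$, where $v_1$ contains the frequencies $|\xi|\le h^{-1/2}$. Then $\|v_2\|_{H^1}\le Ch^{1/2}\|v_2''\|$, and the last assertion of Lemma~\ref{miura} gives
$$
\Qcal(v)\le\Qcal(v_1)-\|v_2''\|^2+Ch^{1/2}\Dcal_0(v).
$$
By Lemma~\ref{symbols}, and since $1-4/\pi^2<3/5$,
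$$
\la-v_{yy},Bv\ra=\frac1{2\pi}\int\xi^2\big(\xi^2-h^{-2}d_2\big)|\widehat v|^2\,d\xi\le Ch^{1/2}\|v_1''\|^2+\frac35\|v_2''\|^2.
$$
We also have $\Dcal_0(v)\le2\Dcal_0(v_1)+C\|v_2''\|^2$. For small $h$, Lemmas~\ref{miura} and \ref{weight} therefore yield
$$
\la\Hcal v,\del\Lcal v-\ell U_0'\ra+\la-v_{yy},Bv\ra\le-\Dcal/C.
$$
The symbol of $B$ is $O(h|\xi|^3+h\xi^4)$ on $[-K,K]$. By \eqref{vt}, the remaining part satisfies $|\la\tilde v,Bv\ra|\le Ch\Dcal$.

Next we treat $F$. We have
$$
N_y=3(U+v)^2v_y+3U'(2U+v)v,\qquad|U'|+|U''|\le C(S+h\sqrt\varpi).
$$
Hence $\|N_y\|_{H^1}\le C\Dcal^{1/2}$. By \eqref{cons} and Lemma~\ref{weight}, it follows that $\|F\|_{H^1}\le Ch\Dcal^{1/2}$. Thus
$$
|\la\Hcal v,\del_yF\ra|\le\|v_{yy}\|\,\|F_y\|+\|\tilde v_y\|\,\|F\|\le Ch\Dcal.
$$
The last term in \eqref{veq} contributes $O(h^2\Dcal)$, because $\la\Hcal v,U_0'\ra=O(\Dcal^{1/2})$.

Finally we treat $n$. For $|z|\le\|v\|_{L^\infty}$, we have $n(y,0)=0$, $|n_z|\le C\nu$, and $|n_{yz}|\le C\nu S$. Hence $\|\del_y[n(y,v)]\|\le C\nu\Dcal^{1/2}$, and the scalar product of this term with $-v_{yy}+\sigma\ell U_0'$ is $O(\nu\Dcal)$. For the rest, set $\tilde n(y,z):=\int_0^zz'\,n_z(y,z')\,dz'$. Then
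$$
v\,\del_y[n(y,v)]=\del_y[\tilde n(y,v)]+O(\nu Sv^2),\qquad|\tilde n(y,v)|\le C\nu v^2.
$$
An integration by parts gives
$$
\big|\la(V+\Omega)v,\del_y[n(y,v)]\ra\big|\le C\nu\int(S+\varpi)v^2\le C\nu\Dcal.
$$
Altogether,
\begin{equation}\label{energy}
\frac12\frac d{dt}\la\Hcal v,v\ra+\frac1C\,\Dcal\le C\big(h+\|v\|_{H^1}\big)\Dcal.
\end{equation}

\smallskip
\emph{Step 3. Conclusion.} For small $h$ and $\eta_0$, a continuity argument in \eqref{energy} shows that the solution is global and that
$$
\sup_t\|v(t)\|_{H^1}^2+\int_0^\infty\Dcal\,dt\le C\eta^2.
$$
Since $|\dot X-s|\le C\Dcal^{1/2}$, the bound on $X$ follows from the Cauchy--Schwarz inequality. For fixed $h$, the function $t\mapsto\|v_y\|^2$ is integrable and Lipschitz continuous, so it tends to zero. Therefore $\|v\|_{L^\infty}^2\le\|v\|\,\|v_y\|\to0$, which completes the proof.
\end{proof}

\end{document}
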